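\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\bigskip}
\begin{document}

\begin{center}
\textbf{OPENNESS OF COMPOSITIONS AT THE CRITICAL RATE\\ AND REICH'S FIXED POINT PROBLEM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\small\textbf{Abstract:} Durea and Strugariu proved that a set-valued composition $G(F_1,F_2)$ is open at the rate $LC-MD$, provided this number is positive. We allow the four constants to depend monotonically on the radius $t$, so that $\Delta=LC-MD$ may vanish as $t\to0$, and we determine exactly when openness survives. The necessary and sufficient condition is $\int_0\Delta(t)^{-1}dt<\infty$ in the class of Banach spaces, and the strictly weaker condition $\int_0t\Delta(t)^{-2}dt<\infty$ in the class of Hilbert spaces. The resulting estimates have optimal order. The same two integrals decide the fixed point property of closed-valued nonlinear contractions in every Banach space of dimension at least three. In particular, Reich's problem on multivalued contractions has a negative answer.}

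\bigskip

\noindent{\small\textbf{Keywords:} composition of set-valued mappings $\cdot$ openness $\cdot$ metric regularity $\cdot$ fixed points $\cdot$ Reich's problem $\cdot$ inner product spaces}

\bigskip

\noindent{\small\textbf{Mathematics Subject Classification (2020):} 49J53 $\cdot$ 47H04 $\cdot$ 47H10 $\cdot$ 46C15}

\section{Introduction}

The theorems of Lyusternik, Graves and Milyutin express one principle: an open map stays open under a perturbation whose Lipschitz constant is smaller than its rate of openness. Arutyunov \cite{Ar}, Ioffe \cite{Io}, and Dontchev and Frankowska \cite{DF} related this principle to fixed points of set-valued contractions. Durea and Strugariu \cite[Theorem 3.4]{DS} then established it for compositions
\[
H(x)=G(F_1(x),F_2(x)).
\]
If $F_1$ is open at rate $L$, $F_2$ is Lipschitz-like with constant $M$, and $G$ is open at rate $C$ in its first variable and Lipschitz-like with constant $D$ in the second, then $H$ is open at rate $LC-MD$, provided $LC>MD$. Their theorem was carried to metric spaces in \cite{DS2}, \cite{DHNS} and to directional regularity in \cite{CDPS}. H\"older and orbital versions of the perturbation principle appear in \cite{Cu} and \cite{DTT}. These results all rest on a strict inequality between the constants.

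The case of equality is an old question in fixed point theory. Let $T$ be a multifunction with nonempty closed bounded values on a complete metric space. Suppose that the Hausdorff distance between $T(x)$ and $T(x')$ is at most $k(\rho)\rho$, where $\rho=d(x,x')$, $k<1$, and $\limsup_{s\to t+}k(s)<1$ for all $t>0$. Reich \cite{Re} asked whether $T$ has a fixed point. Mizoguchi and Takahashi \cite{MT} showed that it does if the last condition also holds at $t=0$. Jachymski \cite{Ja}, Daffer, Kaneko and Li \cite{DKL}, and Semenov \cite{Se} allowed $k(0+)=1$, under conditions which make the steps of the successive approximations summable. Chen's affirmative answer \cite{Ch} uses an additional hypothesis on $T$. See also \cite{Rp}. We know of no earlier solution of the general problem.

In this paper we replace $L,M,C,D$ by monotone functions of the radius, put $\Delta=LC-MD$, and prove the following.
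\begin{itemize}
\item The composition theorem holds in all Banach spaces if and only if $\int_0dt/\Delta(t)<\infty$, and in all Hilbert spaces if and only if $\int_0t\,dt/\Delta(t)^2<\infty$. These integrals also give the optimal order of the distance to $H^{-1}(u)$. Constant rates give back the theorem of \cite{DS}.
\item In each Banach space of dimension at least three, the corresponding integral with $\Delta=1-k$ decides whether all closed-valued $k$-contractions have fixed points. The second integral applies if the norm comes from an inner product, and the first one applies otherwise.
\item Reich's problem has a negative answer, already for $k(t)=1/(1+t)$ on the unit ball of $c_0$.
\end{itemize}

The sufficiency in Banach spaces combines known ideas, namely the iteration of \cite{DS2} and a summability argument going back to Bianchini and Grandolfi \cite{BG}. The main novelties are the sufficiency in Hilbert spaces, where the lengths of the steps need not be summable, and all the necessity statements.

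Section 2 introduces the variable rates. Section 3 contains two auxiliary results, the main theorem and the proofs of its optimality. Section 4 treats fixed points, and Section 5 describes the limits of the results.

\section{Preliminaries}

All vector spaces are real. We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls, $\Gr F$ for the graph of a multifunction $F$, and $s_\pm=\max\{\pm s,0\}$. The distance to the empty set is $\infty$. Openness with a nonlinear modulus is a classical notion \cite{BZ}, which we use in the following form.

\begin{df}
Let $\Lambda:(0,1]\to[0,\infty)$, $F:X\rightrightarrows Y$ and $(\overline x,\overline y)\in\Gr F$.

(i) $F$ is open at rate $\Lambda$ around $(\overline x,\overline y)$ if, for all small $\rho>0$ and all $(x,y)\in\Gr F$ in a fixed neighborhood of $(\overline x,\overline y)$,
\[
B(y,\rho\Lambda(\rho))\subset F(B(x,\rho)).
\]

(ii) $F$ is Lipschitz-like with rate $\Lambda$ around $(\overline x,\overline y)$ if, for all such $\rho$ and $(x,y)$,
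\[
F(x')\cap\overline B(y,\rho\Lambda(\rho))\ne\emptyset\quad\text{whenever }\|x'-x\|\le\rho .
\]

For a multifunction of two variables, either property holds in one variable uniformly in the other if the same neighborhood and the same range of $\rho$ serve for all values of the other variable near its reference value.
\end{df}

For constant $\Lambda$ these are the notions used in \cite{DS}.

\begin{df}
A system of rates consists of four functions on $(0,1]$: nondecreasing functions $L,C$ with positive limits $L_0,C_0$ at zero, and nonincreasing functions $M>0$, $D\ge0$ with finite limits $M_0,D_0$ at zero. It is critical if $L_0C_0=M_0D_0$. We put
\[
\Delta:=LC-MD,\qquad I_p(r):=\Big(\int_0^r\frac{t^{p-1}\,dt}{\Delta(t)^p}\Big)^{1/p}\quad(p=1,2).
\]
If $\Delta$ is not positive throughout $(0,1]$, we set $I_p(r):=\infty$ for $r>0$.
\end{df}

The function $\Delta$ is nondecreasing. Consequently $I_2\le I_1$, and
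\begin{equation}\label{doub}
I_p(cr)\le\max\{1,c\}\,I_p(r)\qquad(0<r,\,cr\le1).
\end{equation}
When $L_0C_0\le M_0D_0$, we define
\[
\eta:=\max\Big\{1-\frac{C_0}{C},\ 1-\frac{L_0}{L},\ 1-\frac{M}{M_0},\ 1-\frac{D}{D_0}\Big\}.
\]
This function is nondecreasing and $\eta(0+)=0$. For a critical system, $(1-\eta)^4\le MD/(LC)\le1-\eta$, and therefore
\begin{equation}\label{eta}
L_0C_0\,\eta\le\Delta\le4L(1)C(1)\,\eta .
\end{equation}

\section{Openness of compositions}

We begin with the two auxiliary results needed in Hilbert spaces. The first one follows approximate solutions of $(1-\lambda)\xi\in T(\xi)$ while $\lambda$ decreases. This resembles Browder's regularization \cite{Br}, but with the opposite sign. Its effect is to keep the steps from pointing away from the origin.

\begin{lm}\label{stage}
Let $E$ be an inner product space, $T:E\rightrightarrows E$, $r>0$, $0<e\le1/2$ and $0\le\mu<\lambda\le e/3$. Let $(\xi_0,\zeta_0)\in\Gr T$ satisfy $\|\zeta_0-\xi_0+\lambda\xi_0\|\le r/2$, and define $R>0$ by
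\[
R^2:=\|\xi_0\|^2+\frac{r^2}{e(\lambda-\mu)}.
\]
Suppose that $d(\zeta,T(\xi+h))<(1-e)\|h\|$ whenever $(\xi,\zeta)\in\Gr T$, $\|\xi\|\le R$, $\|\zeta\|\le R+r$ and $r/16\le\|h\|\le r$. Then there is $(\xi,\zeta)\in\Gr T$ with
\[
\|\xi\|\le R,\qquad\|\zeta-\xi+\mu\xi\|\le r/16 .
\]
\end{lm}

\pf Let $\lambda(t)$ be the affine function with $\lambda(r)=\lambda$ and $\lambda(r/16)=\mu$. Its slope $m$ is at least $(\lambda-\mu)/r$. We construct $(\xi_n,\zeta_n)\in\Gr T$ and $r=t_0>t_1>\dots>r/16$ such that, with $v_n(t):=\zeta_n-\xi_n+\lambda(t)\xi_n$,
\begin{equation}\label{inv}
\|v_n(t_n)\|\le\Big(1-\frac{2e}3\Big)t_n,\qquad\|\xi_n\|^2\le\|\xi_0\|^2+\frac{r-t_n}{me}.
\end{equation}
These relations hold for $n=0$, and they imply $\|\xi_n\|\le R$ and $\|\zeta_n\|\le R+r$.

If $\|v_n(r/16)\|\le r/16$, we are done. Otherwise, by continuity, there is $t=t_{n+1}\in(r/16,t_n)$ with $\|v_n(t)\|=t$. Put $h:=v_n(t)$, $\delta:=t_n-t$ and $\xi_{n+1}:=\xi_n+h$. Choose $\zeta_{n+1}\in T(\xi_{n+1})$ with $\|\zeta_{n+1}-\zeta_n\|\le(1-e)t$. Since
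\[
v_{n+1}(t)=\zeta_{n+1}-\zeta_n+\lambda(t)h,
\]
the first relation in (\ref{inv}) holds for $n+1$.

Taking the inner product of $v_n(t_n)=h+m\delta\xi_n$ with $h$ gives
\[
m\delta\langle\xi_n,h\rangle\le\Big(1-\frac{2e}3\Big)(t+\delta)t-t^2\le t\delta-\frac{2e}3t^2 .
\]
As $m\delta\le e/3$, we obtain
\[
m\delta\big(\|\xi_{n+1}\|^2-\|\xi_n\|^2\big)=2m\delta\langle\xi_n,h\rangle+m\delta t^2\le2t\delta-et^2\le\frac{\delta^2}e .
\]
This proves the second relation. Finally, $t\le(1-2e/3)t_n+m\delta R$ yields $\delta(1+mR)\ge er/24$. Hence the construction stops after finitely many steps.\epf

\begin{pr}\label{hilb}
Let $E$ be a Hilbert space, $a\in(0,\infty]$, and let $T:E\rightrightarrows E$ be such that $\Gamma:=\Gr T\cap[\overline B(0,a)\times\overline B(0,a)]$ is closed. Let $\epsilon:(0,b]\to(0,1/24]$ be nondecreasing, with
\[
J(r):=\Big(\int_0^r\frac{t\,dt}{\epsilon(t)^2}\Big)^{1/2}<\infty .
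\]
Suppose that for every $t\in(0,b]$ and $e\in(0,\epsilon(t)]$ there is an inner product norm $|\cdot|$ on $E$ such that:

(a) $(1-6e)\|\cdot\|\le|\cdot|\le\|\cdot\|$;

(b) if $(\xi,\zeta)\in\Gamma$ and $t/16\le|h|\le t$, then some $\zeta'\in T(\xi+h)$ satisfies $|\zeta'-\zeta|<(1-e)|h|$.

If $0<r\le b$, $11J(r)\le a$ and $T(0)$ meets $\overline B(0,r/2)$, then $T$ has a fixed point in $\overline B(0,11J(r))$.
\end{pr}

\pf For $j\ge0$ put
\[
r_j:=4^{-j}r,\quad e_j:=\min_{0\le i\le j}2^{i-j}\epsilon(r_i),\quad\lambda_j:=\frac{e_j}3,\quad c_j:=\frac{r_j^2}{e_j(\lambda_j-\lambda_{j+1})}.
\]
Then $e_j\le\epsilon(r_j)$ and $e_{j+1}\le e_j/2$. Hence $\prod_j(1-6e_j)\ge1/2$ and $c_j\le6(r_j/e_j)^2$. Moreover,
\[
\frac{r_j}{e_j}=\max_{i\le j}2^{i-j}\frac{r_i}{\epsilon(r_i)},\qquad\frac{r_i^2}{\epsilon(r_i)^2}\le\frac{32}{15}\int_{r_{i+1}}^{r_i}\frac{t\,dt}{\epsilon(t)^2}.
\]
It follows that $\sum_jc_j\le6\cdot\frac43\cdot\frac{32}{15}J(r)^2\le18J(r)^2$.

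Starting from $\xi_0=0$, we construct $(\xi_j,\zeta_j)\in\Gr T$ with
\[
\|\zeta_j-\xi_j+\lambda_j\xi_j\|\le\frac{r_j}2,\qquad\|\xi_j\|^2\le\prod_{i<j}(1-6e_i)^{-2}\sum_{i<j}c_i\le(9J(r))^2 .
\]
To pass from $j$ to $j+1$, apply Lemma \ref{stage} with the data $r_j,e_j,\lambda_j,\lambda_{j+1}$, in the norm $|\cdot|$ associated with $(r_j,e_j)$. By (a), the pairs occurring in its hypothesis satisfy $\|\xi\|\le9J(r)$ and $\|\zeta\|\le9J(r)+2r\le10J(r)$. Thus they belong to $\Gamma$, and (b) applies. Using (a) again, the conclusion of the lemma gives both relations for $j+1$.

We have found pairs in the graph with $\|\xi_j\|\le9J(r)$ and $\|\zeta_j-\xi_j\|\to0$, using only points within $10J(r)$ of the origin. The argument is invariant under a common translation of $\xi$ and $\zeta$, so it can be restarted from any of these pairs. Choose $r=r^{(0)}>r^{(1)}>\dots$ with $\sum_{n\ge1}J(r^{(n)})\le J(r)/10$. Successive restarts give $(\xi^{(n)},\zeta^{(n)})\in\Gr T$ with $\xi^{(0)}=0$ and
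\[
\|\zeta^{(n)}-\xi^{(n)}\|\le r^{(n)}/2,\qquad\|\xi^{(n+1)}-\xi^{(n)}\|\le9J(r^{(n)}).
\]
All the points used have norm at most $10\sum_nJ(r^{(n)})\le11J(r)$. The two sequences have a common limit, which is a fixed point because $\Gamma$ is closed.\epf

We can now state the main result.

\begin{thm}\label{main}
Let $X,Y,Z,W$ be Banach spaces and $(L,M,C,D)$ a system of rates. Let $F_1:X\rightrightarrows Y$, $F_2:X\rightrightarrows Z$, $G:Y\times Z\rightrightarrows W$ and $H(x):=G(F_1(x),F_2(x))$. Put
\[
\Omega:=\{(x,y,z,w)\mid y\in F_1(x),\ z\in F_2(x),\ w\in G(y,z)\},
\]
fix $(\overline x,\overline y,\overline z,\overline w)\in\Omega$, and suppose that, around the corresponding reference points:

(i) the graphs of $F_1$, $F_2$ and $G$ are locally closed;

(ii) $F_1$ is open at rate $L$;

(iii) $F_2$ is Lipschitz-like with rate $M$;

(iv) $G$ is open at rate $C$ in $y$, uniformly in $z$;

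(v) $G$ is Lipschitz-like with rate $D$ in $z$, uniformly in $y$.

\noindent Then there is $\varepsilon>0$ such that the following hold for all $(x,y,z,w)\in\Omega$ within distance $\varepsilon$ of $(\overline x,\overline y,\overline z,\overline w)$ and all $u\in B(w,\varepsilon)$.

(A) If $I_1(1)<\infty$, then
\[
d(x,H^{-1}(u))\le\int_0^{\|u-w\|}\frac{dt}{\Delta(\kappa t)}.
\]

(B) If $X,Y,Z,W$ are Hilbert spaces and $I_2(1)<\infty$, then
\[
d(x,H^{-1}(u))\le K\Big(\int_0^{\|u-w\|}\frac{t\,dt}{\Delta(t)^2}\Big)^{1/2}.
\]

\noindent The constants $\kappa\in(0,1]$ and $K>0$ depend only on the rates. In both cases $H$ maps every neighborhood of $x$ onto a neighborhood of $w$.
\end{thm}

\pf (A) Put
\[
\kappa:=\min\Big\{1,\frac1{C(1)},\frac1{L(1)C(1)},\frac{M(1)}{L(1)C(1)}\Big\}.
\]
Fix $\theta\in(1/2,1)$ and $r_0\in(\|u-w\|,\varepsilon)$. Starting from $(x,y,z,w)$, we construct $(x_n,y_n,z_n,w_n)\in\Omega$ and $r_n>\|u-w_n\|$. Given these, set
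\[
\tau:=\kappa r_n,\qquad\rho_n:=\frac{r_n}{L(\tau)C(\tau)},\qquad r_{n+1}:=r_n-\theta\rho_n\Delta(\tau).
\]
The radii $L(\tau)\rho_n$, $\rho_n$ and $M(\tau)\rho_n$ are at least $\tau$. By the monotonicity of the rates, (iv), (ii), (iii) and (v) give, in this order,
\begin{align*}
&y_{n+1}\text{ with }u\in G(y_{n+1},z_n),&&\|y_{n+1}-y_n\|<L(\tau)\rho_n,\\
&x_{n+1}\text{ with }y_{n+1}\in F_1(x_{n+1}),&&\|x_{n+1}-x_n\|<\rho_n,\\
&z_{n+1}\in F_2(x_{n+1}),&&\|z_{n+1}-z_n\|\le M(\tau)\rho_n,\\
&w_{n+1}\in G(y_{n+1},z_{n+1}),&&\|w_{n+1}-u\|\le M(\tau)D(\tau)\rho_n<r_{n+1}.
\end{align*}
Since $\rho_n=(r_n-r_{n+1})/(\theta\Delta(\kappa r_n))$, we have
\begin{equation}\label{sum}
\sum_n\rho_n\le\frac1\theta\int_0^{r_0}\frac{dt}{\Delta(\kappa t)}.
\end{equation}
This bound tends to zero with $\varepsilon$. So, for small $\varepsilon$, all points and radii stay in the range where (i)--(v) apply. By (\ref{sum}), the sequences $(x_n),(y_n),(z_n)$ converge and $r_n\to0$. By (i), the limit of $(x_n)$ belongs to $H^{-1}(u)$. Letting $\theta\to1$ and $r_0\to\|u-w\|$ in (\ref{sum}) proves (A).

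(B) If $\Delta(0+)>0$, the assertion follows from (A), because $I_2(r)\ge r/(\sqrt2\Delta(1))$. We may therefore suppose that the system is critical and that $u\ne w$.

Let $E:=W\times Y\times X\times Z$. Divide the norms of the factors by $L_0C_0$, $L_0$, $1$, $M_0$, respectively, and denote the new norms by $\|\cdot\|_n$, $n=1,\dots,4$. Indices are taken modulo $4$, and $\|\xi\|^2:=\sum_n\|\xi_n\|_n^2$. Define $T:E\rightrightarrows E$ by declaring $\zeta\in T(\xi)$ when
\begin{gather*}
u+\xi_1-\zeta_1\in G(y+\zeta_2,z+\xi_4),\\
y+\xi_2\in F_1(x+\zeta_3),\qquad z+\zeta_4\in F_2(x+\xi_3).
\end{gather*}
Then $(u-w,0,0,0)\in T(0)$, and $\xi\in T(\xi)$ implies $u\in H(x+\xi_3)$.

Put $\sigma:=\frac12\min\{1,L_0,M_0\}$ and $\epsilon(t):=\eta(\sigma t/256)/8$. Choose $a,b,\varepsilon$ so small that $\epsilon(b)\le1/24$ and that (i)--(v) apply to all the points and radii below. These choices do not depend on $x,y,z,w,u$. We verify the hypotheses of Proposition \ref{hilb}.

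Fix $t\le b$ and $0<e\le\epsilon(t)$, and put $\tau:=t/256$. Let $i\in\{1,2,3,4\}$ be the position of a largest entry in the definition of $\eta(\sigma\tau)$. That entry is at least $8e$ at every radius not smaller than $\sigma\tau$. Put $\beta:=1-2e$ and
\[
(a_{i+1},a_{i+2},a_{i+3},a_i):=(1,\beta,\beta^2,\beta^3),\qquad|\xi|^2:=\sum_na_n^2\|\xi_n\|_n^2 .
\]
Condition (a) holds because $\beta^3\ge1-6e$.

Let $(\xi,\zeta)\in\Gamma$, $t/16\le|h|\le t$ and $\omega>0$. For $n=1,2,3,4$ in turn, replace $\xi_n$ by $\xi_n+h_n$, and restore the three inclusions by changing only $\zeta_{n+1}$. This is done by (iv), (ii), (iii) and (v), respectively. In view of the normalization and of $L_0C_0=M_0D_0$, it can be done with
\[
\|\zeta'_{n+1}-\zeta_{n+1}\|_{n+1}\le\|h_n\|_n+\omega .
\]
For $n=i$ we can achieve
\[
\|\zeta'_{i+1}-\zeta_{i+1}\|_{i+1}\le(1-8e)\|h_i\|_i+8e\tau+\omega .
\]
Indeed, if $\|h_i\|_i\le\tau$, this follows from the preceding estimate. Otherwise take $s$ slightly larger than $\|h_i\|_i$, and use the radius $(1-8e)L_0s$, $(1-8e)s$, $s$ or $M_0s$, according as $i=1,2,3$ or $4$. Each of these radii is at least $\sigma\tau$, so the change in $\zeta_{i+1}$ has norm at most $(1-8e)s$.

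Now $a_{n+1}=\beta a_n$ for $n\ne i$, while $(1-8e)a_{i+1}\le\beta a_i$. Hence, for small $\omega$,
\[
|\zeta'-\zeta|\le(1-2e)|h|+8e\tau+2\omega\le\Big(1-\frac{3e}2\Big)|h|+2\omega<(1-e)|h| .
\]
This is (b). Take $r:=2\|u-w\|/(L_0C_0)$. By (\ref{eta}) and (\ref{doub}), $11J(r)\le KI_2(\|u-w\|)$, with $K$ depending only on the rates. After decreasing $\varepsilon$, we have $r\le b$ and $11J(r)\le a$. Proposition \ref{hilb} completes the proof.\epf

For constant rates, (A) reads $d(x,H^{-1}(u))\le\|u-w\|/(LC-MD)$. Thus $B(w,(LC-MD)\rho)\subset H(B(x,\rho))$ for small $\rho$, which gives both conclusions of \cite[Theorem 3.4]{DS}. If $\Delta(t)=t^\gamma$ near zero, with $0<\gamma<1$, we obtain a H\"older estimate of order $1-\gamma$. If $\Delta(t)=t\log^\gamma(1/t)$ near zero, then (A) applies for $\gamma>1$ and (B) for $\gamma>1/2$.

Both integrals are finite when $L_0C_0>M_0D_0$. The next theorem shows that, for each of the remaining systems of rates, neither the conditions nor the order of the estimates can be improved.

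\begin{thm}\label{sharp}
Let $p\in\{1,2\}$ and let a system of rates satisfy $L_0C_0\le M_0D_0$. On $X=Y=Z=W=\ell_p$ there are $F_1,F_2,G$ satisfying (i)--(v) around the origin, a constant $c>0$, and nonzero vectors $u_n\to0$ such that
\[
d(0,H^{-1}(u_n))\ge c\,I_p(\|u_n\|).
\]
In particular, if $I_p(1)=\infty$, then $0\in H(0)$ but $H(X)$ is not a neighborhood of $0$.
\end{thm}

\pf Put $A:=\max\{1,L_0,M_0\}$, $h_j:=2^{-j}h$ and $t_j:=8Ah_j$ for $j\ge1$, where $h>0$ is small. For a critical system let $e_j:=8\eta(t_j)$, so that $e_j\le1/2$ for small $h$. Otherwise define $e_j\in(0,1)$ by $(1-e_j)^4=L_0C_0/(M_0D_0)$. In both cases $e_j\ge8\eta(t_j)$ if $h$ is small. For $v\in\ell_p$ set
\[
N(v):=\big\|\big(\min\{(1-e_j)|v_j|,h_j\}\big)_j\big\| .
\]
We claim that, if $\rho$ is so small that $\eta(A\rho)<1/4$, then
\begin{equation}\label{N}
\|v\|\le\rho\ \Longrightarrow\ N(v)\le(1-\eta(A\rho))\rho,
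\end{equation}
with strict inequality when $\|v\|<\rho$. Let $v'$ be the restriction of $v$ to the indices with $h_j>\rho/8$. The other $h_j$ sum to at most $\rho/4$, so $N(v)\le3\rho/4$ if $\|v'\|\le\rho/2$. If $\|v'\|>\rho/2$, we use $e_j\ge8\eta(A\rho)$ on the support of $v'$ to get
\[
N(v)^p\le\|v\|^p-8\eta(A\rho)\|v'\|^p\le\|v\|^p-2\eta(A\rho)\rho^p .
\]
Since $1-2\eta\le(1-\eta)^p$, the claim follows.

Put $g_j:=L_0C_0h_j$ and
\[
L_j:=\frac{L_0}{1-e_j},\quad C_j:=\frac{C_0}{1-e_j},\quad M_j:=(1-e_j)M_0,\quad D_j:=(1-e_j)D_0 .
\]
Define three multifunctions with closed graphs by
\begin{align*}
F_1(x)&:=\{y\in\ell_p\mid y_j\in L_jx_j+(g_j/C_j)\mathbb Z\text{ for all }j\},\\
F_2(x)&:=\{z\in\ell_p\mid z_j\in M_jx_j+(g_j/D_j)\mathbb Z\text{ for all }j\},\\
G(y,z)&:=\{w\in\ell_p\mid w_j\in C_jy_j-D_jz_j+g_j\mathbb Z\text{ for all }j\}.
\end{align*}
If $0<m\le2h_j$, the set $(1-e_j)v_j+m\mathbb Z$ has an element of modulus at most $\min\{(1-e_j)|v_j|,h_j\}$. Therefore each increment in the table below can be compensated, within the indicated graph, by a change of the indicated size.
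\[
\begin{array}{c|l|l|l}
\text{graph}&\text{increment}&\text{compensation}&\rho'\\\hline
G&w'-w=L_0C_0v&\|y'-y\|\le L_0N(v)&\rho/(L_0(1-\eta(\rho)))\\
F_1&y'-y=L_0v&\|x'-x\|\le N(v)&\rho/(1-\eta(\rho))\\
F_2&x'-x=v&\|z'-z\|\le M_0N(v)&\rho\\
G&z'-z=M_0v&\|w'-w\|\le M_0D_0N(v)&\rho/M_0
\end{array}
\]
In each row $A\rho'\ge\rho$. Applying (\ref{N}) with the radius $\rho'$ gives (iv), (ii), (iii) and (v), respectively.

Every $w\in H(x)$ satisfies $w_j\in(L_jC_j-M_jD_j)x_j+g_j\mathbb Z$. Let $u_n$ have the coordinates $g_j/2$ for $j\ge n$, and $0$ for $j<n$. If $\Delta$ is not positive throughout $(0,1]$, then $L_jC_j=M_jD_j$ for large $j$, and $H^{-1}(u_n)=\emptyset$. Otherwise the system is critical and $0<L_jC_j-M_jD_j\le16L_0C_0e_j$. By (\ref{eta}), $u_n\in H(x)$ then implies
\[
|x_j|\ge\frac{h_j}{32e_j}\ge c_1\frac{t_j}{\Delta(t_j)}\qquad(j\ge n),
\]
with a constant $c_1>0$. We also have $I_p(2t_n)^p\le2\sum_{j\ge n}(t_j/\Delta(t_j))^p$ and $\|u_n\|\le g_n$. The conclusion follows from (\ref{doub}).\epf

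In dimension at least three, the improvement in (B) is available only in Hilbert spaces. We prove this already for $F_1=\mathrm{id}$ and $G(y,z)=y-z$, so that $L=C=D=1$. We use Kakutani's theorem \cite{Ka}: a real Banach space of dimension at least three is a Hilbert space if each of its two-dimensional subspaces is the range of a linear projection of norm one.

\begin{thm}\label{nonH}
Let $E$ be a Banach space of dimension at least three whose norm does not come from an inner product. Let $M:(0,1]\to(0,1)$ be nonincreasing with $\int_0^1dt/(1-M(t))=\infty$, and let $\delta>0$. There is $F:E\rightrightarrows E$, with closed graph and $0\in F(0)$, such that:

(a) for all $(x,y)\in\Gr F$ and $x'\in E$, some $y'\in F(x')$ satisfies $\|y'-y\|\le\delta$, and also $\|y'-y\|\le\rho M(\rho)$ whenever $\rho\in(0,1]$ and $\|x'-x\|\le\rho$;

(b) $(\mathrm{id}-F)(E)$ is not a neighborhood of $0$.
\end{thm}

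\pf By Kakutani's theorem, some plane $P\subset E^*$ is not the range of a projection of norm one. Choose unit vectors $f_1\in P$ and $\xi_1\in E^{**}$ with $\xi_1(f_1)=1$. Then choose unit vectors $f_2\in P\cap\ker\xi_1$ and $\xi_2\in E^{**}$ with $\xi_2(f_2)=1$. We have $E^*=P\oplus Q$, where $Q:=\ker\xi_1\cap\ker\xi_2$. The projection onto $P$ has norm greater than one, so $\|f_3+f\|<1$ for some unit $f_3\in P$ and some $f\in Q$. Evaluating $\xi_2$ shows that $f_3\ne\pm f_2$. A unit vector $\xi_3\in E^{**}$ with $\xi_3(f_3)=1$ has $\xi_3(f)<0$. Thus $\xi_1,\xi_2,\xi_3$ are linearly independent.

After changing the signs of the pairs $(f_2,\xi_2)$ and $(f_3,\xi_3)$ if necessary, $f_1+a_2f_2+a_3f_3=0$ with $a_2,a_3\ge0$. Hence $q:=\max_if_i$ is nonnegative and $1$-Lipschitz, and $|f_1|\le Aq$ for some $A\ge1$. By independence, there is $g\in E^*$ with $\xi_i(g)=2$ for $i=1,2,3$. By Goldstine's theorem, for each $i$ and each $e>0$ there is $v\in E$ with
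\begin{equation}\label{dir}
\|v\|\le1,\qquad f_i(v)\ge1-e,\qquad g(v)\ge1 .
\end{equation}

Here $\eta=1-M$, and $\eta(0+)=0$. Decrease $\delta$ so that $4\delta\le1$, $\eta(4\delta)\le1/4$, and $\rho M(\rho)\ge h$ whenever $0<h\le\delta$ and $2h\le\rho\le1$. Put $\delta_n:=4^{-n}\delta$ and $u_n:=4A\delta_nv_0$, where $f_1(v_0)=1$. Since the integral diverges, the equations
\[
\int_{\phi_n(s)}^{\delta_n}\frac{dt}{4\eta(4t)}=s
\]
define continuous decreasing functions $\phi_n:[0,\infty)\to(0,\delta_n]$. Let
\[
F(x):=\{y\mid g(y)\ge0\text{ and }q(y-x+u_n)\ge\phi_n(g(y))\text{ for all }n\ge1\}.
\]
The graph is closed and $0\in F(0)$. Also $x-u_n\notin F(x)$ for all $x$ and $n$, which proves (b).

For (a), suppose that $y\in F(x)$ violates the $n$-th condition defining $F(x')$. Put
\[
h:=\phi_n(g(y)),\qquad s:=h-q(y-x'+u_n),\qquad e:=\eta(2h).
\]
Then $0<s\le\min\{h,\|x'-x\|\}$. Choose $i$ with $f_i(y-x'+u_n)=h-s$, take $v$ as in (\ref{dir}), and set $y':=y+(1-e)sv$. Considering separately $\rho\le2h$ and $\rho>2h$, we see that $\|y'-y\|$ satisfies the bounds in (a). Furthermore,
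\[
q(y'-x'+u_n)\ge h-2es,\qquad g(y')\ge g(y)+s/2 .
\]
Since $h-2es\ge h/2$, we have $\int_{h-2es}^hdt/(4\eta(4t))\le s/2$. Hence $\phi_n(g(y'))\le h-2es$, and $y'$ satisfies the $n$-th condition.

Finally, $|f_1(y'-x'+u_n)|\le Ah+h\le2A\delta_n$, so $f_1(x'-y')\in[2A\delta_n,6A\delta_n]$. A violation of the $m$-th condition would put the same number in $[2A\delta_m,6A\delta_m]$. These intervals are disjoint for $m\ne n$. Thus $y'\in F(x')$.\epf

\section{Fixed points at the critical rate}

Throughout this section, $k:(0,\infty)\to(0,1)$ is nonincreasing, $tk(t)$ is nondecreasing, and $\eta:=1-k$. A \emph{$k$-contraction} of a metric space is a multifunction $T$ with nonempty closed values such that
\[
d(y,T(x'))\le k(\rho)\rho\quad\text{whenever }y\in T(x)\text{ and }\rho=d(x,x')>0 .
\]
This is the Hausdorff distance condition from the Introduction, and every such $k$ satisfies Reich's hypothesis. To cover Hilbert spaces of all dimensions, we need one more construction.

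\begin{lm}\label{plane}
If $\int_0^1t\,\eta(t)^{-2}dt=\infty$, then the Euclidean plane has a $k$-contraction without fixed points.
\end{lm}

\pf \emph{Choice of scales.} We have $\eta(0+)=0$. Put $e(h):=\eta(2h)+6h$ and $\ell(h):=h/e(h)\le1/6$. Then $\sum_n\ell(2^{-n})^2=\infty$. We thin out the numbers $h=2^{-n}$ by four operations, each of which preserves the divergence. Among those for which $e(h)$ lies in the same interval $(2^{-m-1},2^{-m}]$, keep only the largest. Discard those with $\ell(h)^2<\sqrt h$. Keep every ninth remaining term, with a suitable starting point. Finally, drop finitely many terms. We obtain $h_j$, $e_j:=e(h_j)$ and $\ell_j:=\ell(h_j)$, $j\ge1$, with $\sum\ell_j^2=\infty$ and
\[
h_1\le10^{-10},\quad e_1\le10^{-3},\quad h_{j+1}\le\frac{h_j}{256},\quad e_{j+1}\le\frac{e_j}{256},\quad\ell_j^2\ge\sqrt{h_j}.
\]
Define $b_1:=1$, $\delta_j:=10^{-5}\ell_j^2/b_j$ and $b_{j+1}:=b_j+\delta_j$. Then $b_j\to\infty$, $b_j\le j$ and $e_{j+1}b_{j+1}\le e_jb_j/8$. Also $\delta_j\ge h_j$, because $j\sqrt{h_j}\le10^{-5}$.

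\emph{The multifunction.} Let $\angle(x,y)\in[0,\pi]$ be the angle between $x$ and $y$, with $\angle(0,y):=0$. Put
\begin{gather*}
\varphi_j(s,b):=\frac{h_j}{30}\min\Big\{30,\ 1+\frac s{e_jb_j}-\frac{(b-b_j)_+}{2\delta_j}\Big\},\\
T(x):=\{y\mid|y|\ge1\text{ and }|y|\,\angle(x,y)\ge\varphi_j(|x|-|y|,|y|)\text{ for all }j\}.
\end{gather*}
Each $\varphi_j$ is nonincreasing in $b$, and nondecreasing and $\frac18$-Lipschitz in $s$. Moreover, $\varphi_j(s,b)>0$ implies $s>-e_jb_j\ge-e_1$. There is no fixed point, since $\varphi_j(0,|x|)>0$ as soon as $b_j\ge|x|$. The values of $T$ are closed. Any $y\notin T(x')$ with $|y|\ge1$ enters $T(x')$ when rotated away from $x'$ along an arc of length $h_1$. Hence the values are nonempty, and the contraction inequality holds for $\rho\ge2h_1$.

\emph{The contraction inequality.} Let $y\in T(x)\setminus T(x')$ and $\rho:=|x-x'|<2h_1$. Write
\[
a:=|x|,\quad a':=|x'|,\quad b:=|y|,\quad s:=a-b,\quad\lambda:=s/a,\quad e:=\eta(\rho)+3\rho+\lambda_- .
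\]
Since $a'-b>-e_1$, we have $a,a'\ge0.99b$ and $e<0.01$. Put
\[
\alpha:=a'-a,\qquad\gamma:=\sqrt{\rho^2-\alpha^2},\qquad\beta:=b\,\angle(x,x').
\]
From $2\sin(\angle(x,x')/2)=\gamma/\sqrt{aa'}$ we get
\begin{equation}\label{beta}
\beta\le(1+\rho)^2(1-\lambda)\gamma\le(1+e-\lambda_+)\gamma .
\end{equation}
Given $\alpha',\beta'\in[0,\rho]$, move $y$ radially to the radius $b':=b+\alpha'$, and then rotate it away from $x'$ along an arc of length $\beta'$. The resulting point $y'$ satisfies $|y'-y|^2\le\alpha'^2+\beta'^2$ and, for every $j$,
\begin{equation}\label{ang}
b'\angle(x',y')\ge\beta'+(\varphi_j(s,b)-\beta)_+ .
\end{equation}
Write $s':=a'-b'=s+\alpha-\alpha'$.

If $\beta\le3\rho/4$, take $\alpha':=0$ and $\beta':=7\rho/8\le k(\rho)\rho$. Then $y'\in T(x')$, by (\ref{ang}) and the Lipschitz property of $\varphi_j$.

If $\beta>3\rho/4$, then $\gamma\ge0.7\rho$. Take
\[
\alpha':=\sqrt{\alpha^2+e\rho^2},\qquad\beta':=\sqrt{\gamma^2-3e\rho^2}.
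\]
Then $|y'-y|\le(1-e)\rho\le k(\rho)\rho$, $s'\le s$, $\beta'\ge\rho/2$ and $\gamma-\beta'\le3e\rho$. Suppose that $y'\notin T(x')$, and let $j$ maximize $\varphi_j(s',b')$. By (\ref{ang}) and (\ref{beta}), $\varphi_j(s',b')>\rho/2$ and
\begin{equation}\label{gain}
0\le\varphi_j(s,b)-\varphi_j(s',b')<\beta-\beta'\le4e\rho-\lambda_+\rho/2 .
\end{equation}
In particular, $\rho<2h_j$, $s\ge s'>-e_jb_j$ and $\lambda<8e$.

We have $b\ge b_j$. Otherwise $j\ge2$ and $b'\le b_j+2h_j\le b_{j-1}+\frac32\delta_{j-1}$. This would give $\varphi_{j-1}(s',b')\ge h_{j-1}/240>h_j$, contrary to the choice of $j$.

It follows that $\lambda_-\le2e_j$, $e\le3e_j$ and $s=\lambda b/(1-\lambda)\le27e_jb$. The second entry of the minimum defining $\varphi_j(s,b)$ is therefore at most
\[
28+(b-b_j)\Big(\frac{27}{b_j}-\frac1{2\delta_j}\Big)\le28 .
\]
So the minimum is given by its second entry at both $(s,b)$ and $(s',b')$. Using the arithmetic-geometric mean inequality and $2\alpha'(\alpha'-\alpha)\ge e\rho^2$, we obtain
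\begin{align*}
\varphi_j(s,b)-\varphi_j(s',b')&=\frac{h_j}{30}\Big(\frac{\alpha'-\alpha}{e_jb_j}+\frac{\alpha'}{2\delta_j}\Big)\\
&\ge\frac{h_j\rho}{30}\sqrt{\frac e{e_jb_j\delta_j}}=\frac\rho{30}\sqrt{10^5ee_j}\ge6e\rho .
\end{align*}
This contradicts (\ref{gain}), so $y'\in T(x')$.\epf

\begin{thm}\label{fix}
Let $E$ be a Banach space of dimension at least three. Put $p=2$ if its norm comes from an inner product, and $p=1$ otherwise. Then every $k$-contraction of $E$ has a fixed point if and only if
\[
\int_0^1\frac{t^{p-1}\,dt}{(1-k(t))^p}<\infty .
\]
\end{thm}

\pf A $k$-contraction $T$ has closed graph. Take $x_1\in T(x_0)$ and $r_0>\|x_1-x_0\|$, and put $r_{n+1}:=(1-\eta(r_n)/2)r_n$. Then $r_n\to0$, and we can choose $x_{n+1}\in T(x_n)$ with $\|x_{n+1}-x_n\|\le r_n$.

Suppose that the integral converges. If $p=1$, then $r_n\le2\int_{r_{n+1}}^{r_n}dt/\eta(t)$ is summable, and $(x_n)$ converges to a fixed point. If $p=2$, move the origin to a point $x_n$ with $r_n\le1/2$. Then Proposition \ref{hilb} applies with $a=\infty$, $r=b=1$, $\epsilon(t)=\eta(t/16)/24$ and $|\cdot|=\|\cdot\|$.

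Suppose that the integral diverges. If $p=1$, take $F$ from Theorem \ref{nonH} with $M=k$ and $\delta=k(1)$, and choose $u\notin(\mathrm{id}-F)(E)$. Then $F+u$ is a $k$-contraction without fixed points. If $p=2$, compose the multifunction of Lemma \ref{plane} with the orthogonal projection of $E$ onto a plane.\epf

For instance, if $k(t)=1-t\log(1/t)$ near zero, then the fixed point property for $k$-contractions characterizes Hilbert spaces among the Banach spaces of dimension at least three. We turn to bounded values.

\begin{cor}
Every $k$-contraction with bounded values, on every nonempty complete metric space, has a fixed point if and only if $\int_0^1dt/(1-k(t))<\infty$. In particular, Reich's problem has a negative answer.
\end{cor}

\pf The sufficiency argument given above for $p=1$ is purely metric. If the integral diverges, take the multifunction $F+u$ from that proof, with $E=\ell_1$, and use the complete bounded metric $\min\{1,\|x-x'\|\}$. It is still a $k$-contraction, by Theorem \ref{nonH}(a) and the choice $\delta=k(1)$.\epf

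There is also a short counterexample on a bounded convex set, which can be checked independently of the rest of the paper.

\begin{pr}
Let $U$ be the closed unit ball of $c_0$ and $k(t)=1/(1+t)$. Then
\[
T(x):=\Big\{y\in U\ \Big|\ \Big|y_j-\Big(1-\frac1j\Big)x_j\Big|\ge\frac1j\text{ for all }j\ge1\Big\}
\]
is a $k$-contraction of $U$ without fixed points.
\end{pr}

\pf In the $j$-th coordinate, $T(x')$ excludes an open interval of radius $1/j$ whose endpoints lie in $[-1,1]$. Given $y\in U$, move each coordinate lying in its excluded interval to a nearest endpoint. The $j$-th coordinate changes by at most $1/j$, so we obtain a point $y'\in T(x')$. Thus the values are nonempty, and they are clearly closed. If $y\in T(x)$ and $\rho=\|x-x'\|$, then
\[
|y_j'-y_j|\le\min\Big\{\frac1j,\Big(1-\frac1j\Big)\rho\Big\}\le\frac\rho{1+\rho}.
\]
Finally, $x\in T(x)$ would force $|x_j|=1$ for all $j$, which is impossible in $c_0$.\epf

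\section{Further remarks}

For constant rates, the value $LC-MD$ is attained by scalar linear maps. The gain over \cite{DS} lies therefore in the critical case, which Theorems \ref{main} and \ref{sharp} settle for all systems of rates. As in \cite{DS}, the intermediate points $y,z$ have to be close to $\overline y,\overline z$. An estimate at all points of $\Gr H$ near $(\overline x,\overline w)$ needs a further assumption, such as the local composition stability of \cite{DS2}.

The proof of Theorem \ref{fix} also covers the Euclidean plane, but we do not determine the exact condition for the other two-dimensional norms. In finite-dimensional Euclidean spaces, we proved the necessity of the square integral for fixed points only, not for local openness. Finally, all our counterexamples have nonconvex values, and we make no claim of optimality for convex-valued multifunctions.

\end{document}
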